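\documentclass[prb,reprint,amssymb]{revtex4-2}
\usepackage{amsmath,amsfonts}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Separation of charge from nonlinear spin and quadrupole dynamics in a one-dimensional spin-1 gas at any interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that charge separates from spin and quadrupole in the 1D spin-1 Bose gas near its $SU(3)$ point, at every strength of the repulsion. In a scaling limit that keeps the Lieb-Liniger coupling fixed, magnetic textures of any amplitude obey a closed Landau-Lifshitz equation with explicit coefficients. The equation gives the magnetic phase boundaries and modes, and shows when spin and quadrupole also separate from each other. The same theorem holds for the bilinear-biquadratic chain of the Mott insulator. Finally, on the nematic side of that chain and at any distance from the $SU(3)$ point, we prove that the ground state cannot be unique and gapped when the quadratic Zeeman field vanishes or favors $m=\pm1$. This excludes Chubukov's gapped nondimerized phase.
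\end{abstract}

\maketitle

\section{Introduction}

Ultracold spin-1 atoms carry quadrupolar as well as magnetic moments. In the common alkali species the two scattering lengths are nearly equal, so the gas lies close to a point of $SU(3)$ symmetry \cite{KU}. In one dimension the repulsion can be strong enough to invalidate mean-field theory. One would then like to know which collective degrees of freedom evolve independently.

Reyes-Osorio and Rodr\'iguez-Ram\'irez proposed a separation of quadrupole, spin, and charge (QSC) in this system \cite{source}. Their bosonization treatment describes small fluctuations, drops the residual couplings between sectors, and gives qualitative coefficients. It leaves open the boundary between the planar ferromagnet and the large-$D$ phase, and it does not reach the dimer phase.

Other work covers particular regimes. Nonlinear spin hydrodynamics has been obtained from the Gross-Pitaevskii equation \cite{Lam}, and from coherent-state approximations for spin chains \cite{Pap}. Rigorous derivations use mean-field, dilute, or large-spin limits \cite{MO,MPS,FKL}. At very strong repulsion the gas maps onto a spin chain \cite{Deu}. At arbitrary repulsion, the exact mass of a single magnon is known \cite{Fuchs,Ris}, as is the effective theory of its coupling to sound \cite{ZCG}. We know of no earlier proof of closed nonlinear magnetic dynamics at fixed spin and fixed interaction strength.

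In this paper we give such a proof. Section~\ref{secOver} sets up the scaling limit, and Sec.~\ref{secSep} states and proves the separation theorem. Section~\ref{secSF} derives the phases and modes of the superfluid. Section~\ref{secMI} extends the theorem to the Mott insulator and proves a constraint on its dimer region. Section~\ref{secC} concludes. We borrow the block and relative-entropy strategies of classical hydrodynamic limits \cite{GPV}. The central new step is to obtain the spin current from a localized Yangian charge.

\section{Overview of the scaling limit}\label{secOver}

Take $N=\rho L$ bosons with three internal states in a box $[0,L]$ with Neumann walls. With $\hbar=2m=1$ and $\delta_{jk}=\delta(x_j-x_k)$, the $SU(3)$ Hamiltonian is
\begin{equation}
H_0=\sum_jp_j^2+2c\sum_{j<k}\delta_{jk},\qquad c>0 .
\end{equation}
Its lowest energy $E_0$, with or without Bose symmetry, belongs to the positive spinless ground state $\Omega$. We use the known fact that $E_0/L$ tends, independently of boundary conditions, to a smooth function $\rho^3e(\gamma)$ of $\rho$ and $\gamma=c/\rho$ that is strictly convex in $\rho$ \cite{LL}. The kinetic energy density, contact density, and pressure are
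\begin{equation}
\varepsilon_K=\rho^3(e-\gamma e'),\quad G=\tfrac12\rho^2e',\quad \wp=2\varepsilon_K+2cG .
\end{equation}

Put $\nabla_ju=\Omega\,\partial_j(u/\Omega)$. Integration by parts gives
\begin{equation}
q(u)\equiv\langle u,(H_0-E_0)u\rangle=\sum_j\|\nabla_ju\|^2 .
\end{equation}
Removing one particle and using $E_0(N)\le E_0(N-1)+2c\rho$ gives, for any $u$,
\begin{equation}
\|\partial_1u\|^2+2c\sum_{k\ne1}\langle u,\delta_{1k}u\rangle\le q(u)+2c\rho\|u\|^2 .\label{one}
\end{equation}

Our macroscopic variables are $y=x/L$ and $\tau=t/L^2$. Primes on fields denote $\partial_y$, and unmarked integrals run over $y\in[0,1]$. Set $h_0=(L^2/N)(H_0-E_0)$ and $\|u\|_h^2=\langle u,(1+h_0)u\rangle$. A sequence of Bose states is \emph{low-energy} if $\|u\|_h$ is bounded, so that $q(u)=O(1/L)$. We pass to subsequences freely, since the final bounds do not depend on the choice. Constants $C$ are independent of $L$.

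\emph{Textures.} For a smooth Hermitian $3\times3$ matrix $f(y)$, let $f_j$ be $f(y_j)$ acting on spin $j$, and let
\begin{equation}
M(f)=\frac1N\sum_jf_j .
\end{equation}
The choices $f\propto1$, $S^z$, and $3(S^z)^2-2$ measure charge, spin, and quadrupole. These bounded operators commute up to $O(1/N)$. Their limiting moments therefore define a random positive matrix field $P(y)$, with $M(f)\to\int\tr fP$. We call $P$ the texture and write $\E$ for its expectation, which has total weight $\lim\|u\|^2$.

Below, $F$ is a real polynomial in finitely many variables $\int\tr fP$, and also the corresponding Hermitian polynomial in the $M(f)$. With $f_F=\delta F/\delta P$,
\begin{equation}
\nabla_j(Fu)=F\nabla_ju+\frac{(f_F')_j+O(1/N)}{NL}\,u .\label{Leib}
\end{equation}
Hence $Fu$ is low-energy whenever $u$ is.

\emph{Local equilibrium.} We claim that, for low-energy states, $\tr P(y)=1$ and
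\begin{align}
\frac1N\sum_j\langle p_jf_jp_j\rangle&\to\frac{\varepsilon_K}{\rho}\,\E\!\int\tr fP,\label{LE1}\\
\frac1N\sum_{j<k}\langle\delta_{jk}A_{jk}\rangle&\to\frac G\rho\,\E\!\int\tr A(P\otimes P)+O(\|A\|\mathcal I).\label{LE2}
\end{align}
Here $A(y)$ is an exchange-symmetric two-spin operator, and $\mathcal I=\E\int(1-\tr P^2)$ is the impurity of the texture. The error is absent for $A=f\otimes1+1\otimes f$. The proof has three steps.

First, cut the box into blocks of length $\ell$. In a given block, fix the labels of the $n$ particles inside, the positions of all other particles, and a component along any orthonormal spin basis. This leaves a scalar function on the block. After normalization, let its kinetic energy be $\mathcal T$ and its contact $\langle\sum\delta_{jk}\rangle$ be $\mathcal C$. With $\mu$ the chemical potential, put
\[
\Delta=\mathcal T+2c\,\mathcal C-\mu n+\ell\wp .
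\]
The variational principle at $(\mu\pm s,c)$ and at $(\mu,c\pm s)$ gives
\[
\Delta\ge s\max\{|n-\rho\ell|,2|\mathcal C-G\ell|\}-O(s^2\ell)-o(\ell).
\]
The mean of $\Delta/\ell$ over blocks and components is $(E_0+q-\mu N+L\wp)/L$, which tends to zero. Thus $(n,\mathcal T,\mathcal C)/\ell\to(\rho,\varepsilon_K,G)$ in mean absolute value, as $L\to\infty$ and then $\ell\to\infty$. In particular $\tr P=1$, and components of vanishing weight carry a vanishing share of the energy.

Second, we show that nearby spins align. Let $\Pi_{jk}$ exchange spins $j$ and $k$. Then $(1-\Pi_{1k})u=0$ at $x_1=x_k$. Integrating $\partial_1(u/\Omega)$ gives, for $|x_1-x_k|\le\ell$,
\begin{equation}
|(1-\Pi_{1k})u|\le2e^{\Xi}\int_{x_1-\ell}^{x_1+\ell}|\nabla_1u|\,dx_1',\label{align}
\end{equation}
where $\Xi=\int_{x_1-\ell}^{x_1+\ell}|\partial_1\ln\Omega|\,dx_1'$ and both integrals are restricted to the box.

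To control $\Xi$, let $v^2$ be $|u|^2$ smeared in $x_1$ with the kernel $e^{-|x_1-x_1'|}$, normalized on the box. Then $|\partial_1v|\le v/2$. Smearing does not increase the energy of the other particles, so
\[
q(v)\le q(u)+C\Big\langle\sum_ke^{-|x_1-x_k|}\Big\rangle .
\]
The last average is bounded because $n$ particles in a unit box have energy at least $n^2/C-C$. Indeed, writing $H_0$ as a sum over pairs bounds the energy of $n$ particles in a length $b$ below by $C^{-1}\min\{n(n-1)/b,\,n/b^2\}$. One then cuts the unit box into about $\sqrt n$ pieces.

Since $v\,\partial_1\ln\Omega=\partial_1v-\nabla_1v$, it follows that $\langle\Xi^2\rangle\le C_\ell$. So $\Xi>R$ has weight at most $C_\ell/R^2$. On the remaining set, the right side of Eq.~(\ref{align}) has norm at most $4\ell e^R\sqrt{q(u)}\to0$. Therefore the spins in a block with $n\le2\rho\ell$ are totally symmetric, up to a weight that vanishes on average as $L\to\infty$.

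Third, on symmetric spin states we may replace $f_j$ and $A_{jk}$ by their averages over the block. Apply the first step in a basis that diagonalizes both this average and the symmetrizer. This gives Eq.~(\ref{LE1}), and the one-body case of Eq.~(\ref{LE2}).

For general $A$, the block average is a quadratic form in the block means $m_\alpha$ of an orthonormal Hermitian basis $T_\alpha$, up to $O(1/n)$. Since $\sum_\alpha T_\alpha\otimes T_\alpha=\Pi$, we have $\sum_\alpha m_\alpha^2\le1+O(1/n)$. The covariance of the $m_\alpha$ among blocks in a small macroscopic window therefore has limiting trace at most $1-\tr P^2$. This proves Eq.~(\ref{LE2}).

All estimates are uniform at bounded $\|u\|_h$. Applying them to $Fu$ shows that they also hold conditionally on $P$.

\emph{Currents.} Define $\mathcal J(f)=(L/N)\sum_j\{p_j,f_j\}$, so that $iL^2[H_0,M(f)]=\mathcal J(f')$. The derivatives of $\Omega$ cancel in its expectation, leaving
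\begin{align}
\langle\mathcal J(f)\rangle&=\frac{2L}N\sum_j{\rm Im}\langle u,f_j\nabla_ju\rangle,\nonumber\\
|\langle\mathcal J(f)\rangle|^2&\le4\langle h_0\rangle\langle M(f^2)\rangle .\label{CS}
\end{align}
By Eq.~(\ref{Leib}), the same bound holds up to $o(1)$ when $f$ has coefficients polynomial in the $M$'s.

For a time-dependent low-energy state, the Riesz theorem now gives a square-integrable Hermitian current $J(\tau,P;y)$. It is defined by $\langle F\mathcal J(f)\rangle\to\E\,F\int\tr fJ$, after integration against test functions of $\tau$. For any Hermitian $f(\tau,P;y)$ it obeys
\begin{equation}
\Big|\int\! d\tau\,\E\!\int\tr fJ\Big|^2\le4\lim\!\int\! d\tau\langle h_0\rangle\int\! d\tau\,\E\!\int\tr Pf^2 .\label{Jb}
\end{equation}

\section{Spin-1 bosons}\label{secSep}

Let $g_0$ and $g_2$ be the couplings in the two scattering channels, and let $-D(S^z)^2$ be the quadratic Zeeman energy. We set
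\begin{equation}
2c=\frac{g_0+2g_2}3,\quad \Delta g=g_2-g_0=\frac{3\lambda}{L^2},\quad D=\frac d{L^2},
\end{equation}
with $c,\rho,\lambda,d$ fixed. The box is thus an arbitrary fixed multiple of the spin healing length. The Hamiltonian is
\begin{align}
H&=\sum_jp_j^2+\sum_{j<k}g_{jk}\delta_{jk}+\frac1{L^2}\sum_jB_j,\\
g_{jk}&=\Big(2c+\frac\lambda{L^2}\mathbf S_j\cdot\mathbf S_k\Big)\frac{1+\Pi_{jk}}2,\nonumber
\end{align}
with $B=-d(S^z)^2$. The proof allows any smooth Hermitian $B(y)$. Put $h=(L^2/N)(H-E_0)$. By Eq.~(\ref{one}), $h+C$ and $h_0+1$ are comparable as quadratic forms for large $L$. The dynamics therefore preserves the low-energy condition.

Define
\begin{equation}
\kappa=\frac{\wp}{c\rho^2}=\frac{2e}\gamma-e',\qquad a=\lambda\rho\,e'(\gamma).\label{coef}
\end{equation}
With $\mathbf s=\tr P\mathbf S$, the classical energy is $\mathcal E=\mathcal E_{\rm ex}+\int W$, where
\[
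\mathcal E_{\rm ex}=\frac\kappa2\int\tr P'^2,\qquad W=\frac a2|\mathbf s|^2+\tr BP .
\]
The equation of motion for pure textures, $P=zz^\dagger$, is
\begin{equation}
i\partial_\tau P=[\Gamma,P],\qquad\Gamma=-\kappa P''+a\,\mathbf s\cdot\mathbf S+B,\label{LLeq}
\end{equation}
with $P'=0$ at the walls.

\textbf{Separation theorem.} \emph{Fix any $\gamma>0$ and any real $\lambda,d$. Let $\bar P$ be a smooth pure solution of Eq.~(\ref{LLeq}) for $0\le\tau\le\tau_*$. Suppose that normalized states $\psi$ have limiting texture $\bar P(0)$ and energy $\langle h\rangle\to\mathcal E[\bar P(0)]+\epsilon$. Then $\epsilon\ge0$, and for every $f$ and $\tau\le\tau_*$,}
\begin{multline}
\limsup_{L\to\infty}\Big\|\Big(M(f)-\int\tr f\bar P(\tau)\Big)e^{-i\tau L^2H}\psi\Big\|^2\\ \le C\epsilon\int\tr f^2 .\label{main}
\end{multline}
\emph{The charge density stays uniform, and the limiting charge current vanishes. States with $\epsilon=0$ exist for every such $\bar P(0)$.}

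The charge sector thus enters the magnetic dynamics only through two numbers. Extra excitations with scaled energy $\epsilon$, such as phonons, change the texture by at most $O(\sqrt\epsilon)$. The proof will reproduce $\kappa=m/m^*$, the known exact magnon mass ratio \cite{Ris}. This ratio falls from $1$ at weak coupling to $2\pi^2/3\gamma$ at strong coupling \cite{Fuchs}.

\emph{Continuity equation.} Equations~(\ref{Leib}) and (\ref{one}) show that $L^2[H,F]$ is a bounded form in the norm $\|\cdot\|_h$. Hence the law of $P$ is continuous in $\tau$. Using Eq.~(\ref{LE2}) for the collisions,
\begin{multline}
\frac d{d\tau}\E F=\E\!\int\tr\big(f_F'J-if_F[a\,\mathbf s\cdot\mathbf S+B,P]\big)\\+O(|\lambda|\,\|f_F\|_\infty\mathcal I).\label{cont}
\end{multline}
Take $F=F_1\cdot(\int\tr fP-\int f)$ with scalar $f$. This vanishes identically, and scalar $f$ feels no torque. It follows that $\tr J=0$. To close Eq.~(\ref{cont}), we need the rest of $J$.

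\emph{A localized Yangian charge.} Fix a Hermitian matrix $T$ and a smooth $b(y)$ that vanishes near the walls. Let $\chi$ be a smooth even cutoff equal to one near zero. For small $\eta$, put
\[
\varphi(y,\tilde y)=b\Big(\frac{y+\tilde y}2\Big)\chi\Big(\frac{y-\tilde y}\eta\Big),\qquad T_{jk}=T_j-T_k,
\]
and define
\begin{align}
Y={}&\frac12\sum_j\{p_j,b(y_j)\}T_j\nonumber\\
&+\frac i4\sum_{j<k}\sgn(x_j-x_k)\,\varphi(y_j,y_k)\,[T_{jk},g_{jk}].
\end{align}
For $b=\chi=1$ and $\lambda=0$, this is the Yangian generator of the $\delta$ gas \cite{MW}. Note that $\frac i4[T_{jk},g_{jk}]=\frac c2X_{jk}+O(L^{-2})$, where $X_{jk}=i[T_j,\Pi_{jk}]$.

The singular terms of $i[H,Y]$ cancel even for $\lambda\neq0$. For one pair, let $r=x_j-x_k$ and $p=-i\partial_r$. The contact interaction acting on the first line of $Y$ gives
\[
ib\,(g\,T_{jk}\,\delta p-T_{jk}\,g\,p\delta).
\]
The kinetic energy $2p^2$ acting on the sign function gives $ib\,[T_{jk},g]\{p,\delta\}$. Their sum is
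\begin{equation}
ib\,T_{jk}\,g\,\delta p+{\rm h.c.}\label{sing}
\end{equation}
At $r=0$ a Bose state $u$ is spin-symmetric. Then $T_{jk}u$ is antisymmetric and is annihilated by $g$, so Eq.~(\ref{sing}) vanishes.

To justify this calculation, smooth $\delta$ and take $\sgn'=2\delta$. The antisymmetric part of $u$ is bounded by $|r|^{1/2}\|\partial_ru\|_{L^2(0,r)}$. The smoothed Eq.~(\ref{sing}) is therefore uniformly bounded on the Sobolev space $H^1$ and tends to zero there. The smoothed Hamiltonians converge as forms, so their solutions converge in $H^1$.

With $\mathcal K=\sgn(y-\tilde y)\,\partial_y\varphi$, what remains is
\begin{align}
i[H,Y]={}&\frac2L\sum_jp_jb'(y_j)T_jp_j\nonumber\\
&+\frac cL\sum_{j<k}b'(y_j)\,\delta_{jk}(T_j+T_k)\nonumber\\
&+\frac c{2L}\sum_{j\ne k}\{p_j,\mathcal K(y_j,y_k)X_{jk}\}+\mathcal R .\label{Yid}
\end{align}
The three-body terms of order $L^0$ vanish because $\Pi_{jl}$ commutes with $X_{jk}+X_{lk}$. Apart from terms that are $o(1)$ on low-energy states, $\mathcal R$ contains three kinds of terms, each with a prefactor $L^{-2}$:

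(i) commutators of $B$ with the second line of $Y$;

(ii) three-body terms, of the form $\delta_{jl}\varphi(y_j,y_k)$ times a bounded matrix;

(iii) terms $\delta_{jk}(p_j+p_k)$ times a bounded matrix.

In (iii), write $2\delta(r)$ as $\partial_r[\sgn(r)\chi(r/\eta L)]$ plus a bounded function, and integrate by parts. Each of the three kinds is then bounded by
\[
\frac C{L^2}\sum_j\int n_j\Big[|\partial_ju|^2+\Big(1+\sum_l\delta_{jl}\Big)|u|^2\Big],
\]
where $n_j$ counts the particles within $C\eta L$ of $x_j$.

Apply Eq.~(\ref{one}) to $\theta u$, where $\theta^2$ is $\eta$ plus a smooth macroscopic majorant of $n_1/N$. Then $q(\theta u)\to0$, and $\|\theta u\|^2\le C\eta+o(1)$ by the uniformity of the density. Thus $\mathcal R=O(\eta)$ in the limit. The same uniformity gives $L^{-2}\langle u,Yv\rangle=O(\eta)$ for low-energy $u$ and $v$.

Integrate Eq.~(\ref{Yid}) against a test function $\zeta(\tau)$, and let $L\to\infty$ and then $\eta\to0$. Call the resulting Hermitian form $\mathcal Q(u,v)$. Local equilibrium turns the first two lines into $\wp\int b'\tr TP$. The third line becomes
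\[
\frac{c\rho^2}2\iint\mathcal K(y,\tilde y)\,i\tr T[P(\tilde y),J(y)].
\]
Here we approximated $\mathcal K$ in $L^2$ by sums of products, with the error controlled by Eq.~(\ref{CS}). As $\eta\to0$, $\int\mathcal K(y,\tilde y)P(\tilde y)d\tilde y$ tends boundedly to $-2b(y)P(y)$ at almost every $y$. Therefore
\begin{multline}
\mathcal Q(u,Fu)=\mathcal Q(Fu,u)\\=c\rho^2\!\int\! d\tau\,\zeta\,\E\,F\!\int\tr T\big(\kappa b'P+ib[J,P]\big).\label{Q}
\end{multline}
By Eq.~(\ref{Jb}), this is at most $C\sup_\tau\|u\|\,\sup_\tau\|u\|_h$.

On the other hand, $\mathcal Q(u,v)=0$ whenever $u$, $v$, and their images under $i\partial_\tau-L^2H$ are all low-energy. Indeed, $\langle u,i[H,Y]v\rangle$ is then $L^{-2}\partial_\tau\langle u,Yv\rangle$ plus other matrix elements of $L^{-2}Y$, and these are $O(\eta)$.

To apply this to $\psi(\tau)$ and $F\psi(\tau)$, let $R=\Lambda/(\Lambda+h+C)$. Split $\psi$ into the solutions $\psi_1=R\psi$ and $\psi_2=\psi-\psi_1$. Since $[h,F]=O(1/N)$ as a form, $F\psi_1-RF\psi\to0$ in $\|\cdot\|_h$. Moreover,
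\[
(i\partial_\tau-L^2H)RF\psi=-RL^2[H,F]\psi
\]
is low-energy. Hence the first two terms on the right of
\[
\mathcal Q(\psi,F\psi)=\mathcal Q(\psi,F\psi_1)+\mathcal Q(F\psi_1,\psi_2)+\mathcal Q(\psi_2,F\psi_2)
\]
vanish. The third is $O(\|\psi_2\|)=O(\Lambda^{-1/2})$. Letting $\Lambda\to\infty$ in Eq.~(\ref{Q}) proves that, almost surely and for almost every $\tau$,
\begin{equation}
\kappa P'=i[J,P].\label{const}
\end{equation}

In particular $\kappa\|P'\|\le\|J\|$, with $\|f\|^2=\int\tr f^2$. Now evolve any low-energy sequence with $H_0$ alone, and take $f=J$ in Eq.~(\ref{Jb}). Continuity in time and weak lower semicontinuity of $\|P'\|$ give the static bound
\begin{equation}
\kappa^2\,\E\|P'\|^2\le4K,\qquad K\equiv\lim\langle h_0\rangle .\label{H1}
\end{equation}

\emph{Purity.} In Eq.~(\ref{cont}) take $F=\int\tr PP_n$, where $P_n$ is the $n$th Fej\'er mean of the cosine series of $P$. Then $f_F=2P_n$ is bounded, and $P_n\to P$ in $H^1$. In the limit the commutator term vanishes. So does $\tr P'J$, by Eq.~(\ref{const}). Hence
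\[
\mathcal I(\tau)\le\mathcal I(0)+C\int_0^\tau\mathcal I\,d\tau,
\]
and a pure texture stays pure.

For pure $P$, Eq.~(\ref{Jb}) forces $(1-P)J(1-P)=0$. Together with $\tr J=0$, this gives $J=[P,[P,J]]$, that is,
\begin{equation}
J=i\kappa[P,P'].
\end{equation}
Equation~(\ref{cont}) is now the weak form of Eq.~(\ref{LLeq}), possibly with a random solution. It remains to identify that solution with $\bar P$.

\emph{Imprinting textures.} Take a low-energy sequence with pure texture, and let $U(y)$ be smooth and unitary. We claim that there is another sequence with texture $UPU^\dagger$ and with
\begin{equation}
K_U=K+\E\big(\mathcal E_{\rm ex}[UPU^\dagger]-\mathcal E_{\rm ex}[P]\big).\label{work}
\end{equation}
Since $U$ is a finite product of exponentials, it suffices to treat $U=e^{-iB(y)}$.

Evolve for a time $\sigma$ with $\lambda=0$ and field $B/\sigma$. Exactly,
\[
\partial_\tau\langle h_0\rangle=-\langle\mathcal J(B')\rangle/\sigma .
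\]
By Eq.~(\ref{CS}), $\langle h_0\rangle$ stays bounded uniformly in $\sigma$. Apply Eq.~(\ref{cont}) in the rotating frame. As $\sigma\to0$, the law at time $s\sigma$ tends to that of $P_s=e^{-isB}Pe^{isB}$.

The functional $\int\tr B'[P,P']$ is weakly continuous on bounded sets of $H^1$, and it is at most $C\|P'\|$ in modulus. By Eq.~(\ref{H1}), the work done therefore tends to
\[
-i\kappa\int_0^1\!ds\,\E\!\int\tr B'[P_s,P_s']=\int_0^1\!ds\,\partial_s\E\,\mathcal E_{\rm ex}[P_s].
\]
Letting $\sigma\to0$ slowly with $L$ proves Eq.~(\ref{work}). Starting from $\Omega\,z^{\otimes N}$, which has $K=0$, and using Eq.~(\ref{LE2}), we obtain the states with $\epsilon=0$.

\emph{Stability.} Put $w=P-\bar P$, let $\bar\Gamma=\Gamma[\bar P]$, and define
\[
(w,v)=\int\big[\kappa\tr w'v'+a\,(\tr w\mathbf S)\cdot(\tr v\mathbf S)\big].
\]
Since $\lim\langle h\rangle=K+\E\int W$, the relative energy is
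\begin{align}
\mathcal D&\equiv\lim\langle h\rangle-\mathcal E[\bar P]-\E\!\int\tr\bar\Gamma w\nonumber\\
&=K-\E\,\mathcal E_{\rm ex}[P]+\tfrac12\E(w,w).
\end{align}
Choose $U$ so that $U\bar PU^\dagger$ is constant in $y$. Then $\|(UPU^\dagger)'\|=\|w'\|+O(\|w\|)$. Applying Eq.~(\ref{H1}) to the state in Eq.~(\ref{work}) gives
\begin{equation}
\mathcal D\ge\frac{\kappa^2}8\E\|w'\|^2-C\,\E\|w\|^2 .\label{coer}
\end{equation}
At $\tau=0$ this shows that $\epsilon=\mathcal D(0)\ge0$.

Subtracting the weak equations for $P$ and $\bar P$ gives, for fixed $f$,
\[
\partial_\tau\E\!\int\tr fw=-i\,\E\!\int\tr\bar\Gamma[w,f]-i\,\E(w,[\bar P+w,f]).
\]
Use $f=\bar\Gamma$ and $f=\bar P$, including their own time derivatives, and note that $\|w\|^2=-2\int\tr\bar Pw$. The terms linear in $w$ cancel, leaving
\begin{equation}
\partial_\tau\mathcal D=i\,\E(w,[w,\bar\Gamma]),\quad\partial_\tau\E\|w\|^2=2i\,\E(w,[w,\bar P]).
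\end{equation}
Because $\tr w'[w',f]=0$, both right sides are bounded by $C\,\E(\|w\|\|w'\|+\|w\|^2)$. Equation~(\ref{coer}) and Gr\"onwall's inequality for $\mathcal D+C\,\E\|w\|^2$ give $\E\|w\|^2\le C\epsilon$. This implies Eq.~(\ref{main}) and completes the proof.

\section{Magnetic phases of the superfluid}\label{secSF}

The lowest eigenvalue of $h$ tends to $\min_zW(zz^\dagger)$. The trial states $\Omega z^{\otimes N}$ give the upper bound. For the lower bound, drop $h_0\ge0$ and use the block argument of Sec.~\ref{secOver}. The two-spin marginal of a symmetric block lies within $O(1/n)$ of a mixture of states $z\otimes z$ \cite{CKMR}, so each block contributes at least $\min W-O(1/n)$.

The minimization is the familiar one for spinor condensates \cite{KU}, now valid at every $\gamma$. With $n_0=|z_0|^2$,
\[
W=\frac a2\big(1-|z_0^2-2z_1z_{-1}|^2\big)-d(1-n_0).
\]
By concavity of the energy in $d$, the ground-state population of $m=0$ converges to the minimizing $n_0$ inside each phase. Linearizing Eq.~(\ref{LLeq}) about the minima, with $\xi=\kappa k^2$, gives the following modes.

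\emph{For $a<0$ and $d>0$}, the minimum is the Ising ferromagnet, with $\omega=\xi+d$ and $\omega=\xi-2a$.

\emph{For $a>0$ and $d>0$}, it is the XY nematic. Its spin mode has $\omega^2=\xi(\xi+2a)$, and the other mode has $\omega^2=(\xi+d)(\xi+d+2a)$.

\emph{For $d<\min(0,2a)$}, it is the large-$D$ state. Both modes have $\omega^2=(\xi-d)(\xi-d+2a)$.

\emph{For $2a<d<0$}, it is the XY ferromagnet, with $n_0=\frac12+\frac d{4a}$. Here the $\pi$ rotation about the magnetization reverses $S^z$ and preserves $(S^z)^2$. The spin and quadrupole densities therefore oscillate independently, at frequencies
\begin{equation}
\omega_s^2=\xi(\xi-d),\quad\omega_q^2=(\xi-2a)\Big(\xi-2a+\frac{d^2}{2a}\Big).
\end{equation}
This is full QSC separation in the linear regime. Charge is decoupled, spin propagates at velocity $\sqrt{\kappa|D|}$, and the quadrupole is gapped. In the scaling limit, the boundary with the large-$D$ phase lies at
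\begin{equation}
D_c=\tfrac23\,\Delta g\,\rho\,e'(\gamma),\qquad\Delta g<0 .
\end{equation}
No open region has two sound-like magnetic modes. The phase of three Luttinger liquids proposed in Ref.~\cite{source} thus does not appear in this limit.

At finite amplitude, spin and quadrupole are generally coupled by Eq.~(\ref{LLeq}). There are, however, two invariant families in which one of the two densities is frozen. In each, write $P=(1+\mathbf m\cdot\boldsymbol\sigma)/2$ on a two-dimensional subspace.

If $z_0=0$, the quadrupole density is constant and $s^z=m_3$ evolves by
\begin{equation}
\partial_\tau\mathbf m=\mathbf m\times(\kappa\mathbf m''-2am_3\mathbf e_3).
\end{equation}
If $z_1=z_{-1}$, then $s^z=0$ and $n_0=(1+m_3)/2$ evolves by
\begin{equation}
\partial_\tau\mathbf m=\mathbf m\times(\kappa\mathbf m''-2am_1\mathbf e_1-d\,\mathbf e_3).
\end{equation}
By the theorem, both kinds of nonlinear wave occur in the quantum gas at any interaction strength.

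\section{Magnetic phases of the Mott insulator}\label{secMI}

At unit filling and weak hopping, the standard model of the insulator is the chain \cite{ILD}
\begin{equation}
H=-\sum_j\big[J_1\mathbf S_j\!\cdot\!\mathbf S_{j+1}+J_2(\mathbf S_j\!\cdot\!\mathbf S_{j+1})^2+D(S_j^z)^2\big].\label{HBB}
\end{equation}

\emph{Near the $SU(3)$ point}, the separation theorem holds for the open chain of $L$ sites, with
\begin{equation}
\kappa=J_2>0,\qquad a=2L^2(J_2-J_1),\qquad d=L^2D .
\end{equation}
Up to a constant, $H$ is $H_0=\kappa\sum_j(1-\Pi_{j,j+1})$ plus the small anisotropies. Only three points of the proof change.

First, $1-\Pi_{j,j+1}$ replaces $\nabla_j$, and $q(u)\to0$ makes every fixed block symmetric directly.

Second, $\mathcal J(f)=i\kappa\sum_j[1-\Pi_{j,j+1},f_{j+1}]$. It obeys Eq.~(\ref{CS}) with $8\kappa$ in place of $4$.

Third, take $Y=\sum_{j<k}\varphi(y_j,y_k)X_{jk}$. The identity
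\[
-i[\Pi_{j,j+1},X_{j,j+1}]=-2(T_j-T_{j+1})
\]
contributes $-2\kappa\int b'\tr TP$ to $i[H_0,Y]$. The gradient of $\varphi$ contributes $-2i\int b\tr T[J,P]$. The anisotropies contribute $O(\eta)$ in operator norm. This is again Eq.~(\ref{Q}) up to a factor, and the rest of the argument is unchanged.

The phases and modes of Sec.~\ref{secSF} carry over. In particular, $D_c=4(J_2-J_1)$, which confirms the limiting slope found by field theory in Ref.~\cite{Rod}.

\emph{On the nematic side}, the dimer region is too narrow to survive the scaling limit, and we treat it separately. Chubukov proposed a gapped nondimerized phase at $D=0$ \cite{Chu}. Berry-phase arguments and simulations favor dimerization instead \cite{Hu}. For $J_1=0$, a dichotomy between slow decay and broken translation symmetry is known \cite{AN}, and dimerization has been proved \cite{ADW}. For $J_1>0$ that dichotomy has been missing, and dimerization is proved only for analogous chains with many internal states \cite{BR}.

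Consider Eq.~(\ref{HBB}) on a ring, with $J_2\ge J_1\ge0$ and $D\ge0$. The argument also covers the full spin-1 Bose-Hubbard ring with $g_2\ge g_0>0$ and $D\ge0$, at any positive hopping amplitude and any filling. For a set of sites $A$, let $n_0(A)$ count the atoms with $m=0$, and let $S^z_A$ be the magnetization. We claim that, in the canonical Gibbs state at any temperature,
\begin{equation}
\big\langle(-1)^{n_0(A)}\big\rangle\ge3^{-\frac32\langle(S_A^z)^2\rangle}.\label{parity}
\end{equation}

To prove it, we use the loop expansion \cite{AN,Toth}. After the rephasing $|0\rangle\to i|0\rangle$, three times the singlet projector is
\[
Q=\sum_{m,m'}|m,-m\rangle\langle m',-m'|.
\]
A bond of the chain equals $-J_1\Pi-(J_2-J_1)Q$ plus a constant. Two bosons on the same site interact through $g_2-\frac13\Delta g\,Q$. Expanding the partition function in $\Pi$, $Q$, and the hopping thus gives configurations of closed world lines with nonnegative weights.

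Each loop carries a label $m\in\{0,\pm1\}$, which changes sign when the loop reverses its time direction. Given the geometry, the labels are independent. A loop of total duration $l$ has $m\ne0$ with probability
\[
p=\frac{2e^{Dl}}{1+2e^{Dl}}\ge\frac23 .
\]
Let $\nu$ be a loop's signed number of passages through $A$ at time zero, and let $\mathcal N$ count the loops with odd $\nu$. With $\E$ now the average over geometries,
\begin{align*}
\langle(S_A^z)^2\rangle&=\E\sum_{\rm loops}p\,\nu^2\ge\tfrac23\E\,\mathcal N,\\
\langle(-1)^{n_0(A)}\rangle&=\E\prod_{\nu\ \rm odd}(2p-1)\ge\E\,3^{-\mathcal N}.
\end{align*}
Jensen's inequality gives Eq.~(\ref{parity}).

Now take the zero-temperature limit and then an infinite-volume limit, at odd filling $\rho$. We obtain the following alternative.

\emph{Either the limiting variance of the charge or of the magnetization of an interval is unbounded in its length, or the state has long-range order of period two.}

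Suppose that both variances are bounded. The partial sums of the stationary sequence $n_j+S_j^z-\rho$ are then bounded in $L^2$. Such a sequence has the form $\vartheta_j-\vartheta_{j-1}$ with $\vartheta_j$ stationary \cite{Bro}. Since $n_0(A)$ has the parity of $\sum_{j\in A}(n_j+S_j^z)$, Eq.~(\ref{parity}) with $A=\{1,\dots,r\}$ gives
\begin{equation}
(-1)^r\big\langle e^{i\pi\vartheta_r}e^{-i\pi\vartheta_0}\big\rangle\ge C^{-1}\quad\text{for all }r\ge1 .
\end{equation}
Approximate $e^{i\pi\vartheta_0}$ in $L^2$ by a bounded function of finitely many occupation numbers. This produces a local observable whose correlation alternates in sign without decaying, which proves the alternative.

For the chain, a unique infinite-volume ground state with gap $\Delta_0>0$ would satisfy
\[
\langle(S_A^z)^2\rangle\le\frac{\langle[S_A^z,[H,S_A^z]]\rangle}{2\Delta_0}\le C,
\]
because only the two end bonds of the interval contribute. It would also be pure, and hence clustering. This contradicts the alternative. Thus \emph{the chain has no unique gapped ground state anywhere in $J_2\ge J_1\ge0$, $D\ge0$}. This excludes Chubukov's phase. On the nematic side, it also confines the large-$D$ phase to $D<0$.

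\section{Conclusions}\label{secC}

We have proved that charge separates from the magnetic sectors of the 1D spin-1 gas at any repulsion and for textures of any amplitude. The magnetic dynamics is Eq.~(\ref{LLeq}), with the exact coefficients of Eq.~(\ref{coef}). Spin and quadrupole separate from each other in the linear modes of the XY ferromagnet and in two nonlinear families, but not in general. In the Mott insulator we proved the same dynamics, and showed that the nematic side with $D\ge0$ has no unique gapped ground state.

The separation theorem concerns excitation energies of order $1/L$ and anisotropies of order $1/L^2$, and it gives no rate of convergence. It does not address correlations at distances that diverge relative to the spin healing length. It covers the continuum gas and the spin chain, but not the Bose-Hubbard model at intermediate hopping, where no Yangian charge is available. Finally, the alternative of Sec.~\ref{secMI} does not decide which case occurs at $D=0$. A proof of the gap there would give period-two order all the way to the $SU(3)$ point.

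\end{document}
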